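\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{dfn}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\fo}{\varphi_{\rm out}}
\newcommand{\fin}{\varphi_{\rm inc}}
\newcommand{\fob}{\bar\varphi_{\rm out}}

\title{An exact formula for the penetrability and reflection coefficients
in the quantum FRW model with radiation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Wheeler--DeWitt equation of a closed Friedmann--Robertson--Walker Universe
with radiation and a positive cosmological constant has the potential
$Aa^2-Ba^4$. Earlier fully quantum values of the penetrability $T$ of this
barrier were numerical and depended on how the incident wave was chosen.
We prove that exactly one choice is analytic in the radiation energy $E$, with
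moderate growth, and adds no spurious reflection at high energy. For this choice
the ratio of $T$ to the reflection coefficient $R$ is the spectral determinant
of the quartic anharmonic oscillator, $T/R=\det(-d^2/dy^2+Ay^2+By^4+E)$, both
below and above the top of the barrier. For all energies and all values of the
cosmological constant this ratio lies between one and two times its
semiclassical value, and both constants are optimal. Explicit two-sided bounds
fix $T$ to nine digits at the top of the barrier studied previously.
The formula is extended to the model with dust, which is shown to increase $T$.
\end{abstract}

\textbf{PACS numbers:} 98.80.Qc, 03.65.Xp, 03.65.Sq

\section{Introduction}

In the tunneling picture of quantum cosmology, a closed Universe reaches its
expanding phase by crossing a barrier in the scale factor $a$ \cite{Vilenkin}.
Radiation opens a classically allowed region between $a=0$ and this barrier.
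One can then ask which fraction $T$ of the flux incident from that region is
transmitted, and which fraction $R$ is reflected. The usual answer is
semiclassical \cite{Bouhmadi}. It is $T\approx e^{-2K}$, where $K$ is the action
under the barrier, or Kemble's uniform expression $T\approx1/(1+e^{2K})$
\cite{Kemble}.

Maydanyuk \cite{May} observed that even the exact wave function does not settle
the question. The internal region is finite and contains no free waves, so it is
unclear how to separate the incident wave from the reflected one. He defined the
waves locally at the turning points and computed $T$ and $R$ numerically.
His values of $T$ are about 4 to 6 times $e^{-2K}$. With Chaplygin gas included,
they change by two orders of magnitude when the matching point is moved.
Later calculations by multiple internal reflections gave a penetrability that
oscillates with the starting point of the wave \cite{May2,May3}.

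Other approaches leave this ambiguity in place. Wave packets give the escape
probability of a chosen initial state \cite{Acacio}. The general solution is
known in terms of triconfluent Heun functions \cite{Vieira}, but this does not
select an incident wave. Recent results on the prefactor are asymptotic: they
concern Gaussian fluctuations \cite{Salasnich}, or the outgoing flux as
$\Lambda\to0$ \cite{Jalalzadeh}. We know of no earlier uniqueness theorem or
exact formula for $T$ in this model.

This paper has four aims:
(1) to prove that two requirements fix the incident wave uniquely, with no
matching point or other free parameter (Theorem~\ref{t1});
(2) to find $T$ and $R$ exactly (Theorem~\ref{t2});
(3) to find the optimal bounds on the error of the semiclassical approach,
valid for all parameters (Theorem~\ref{t3});
(4) to include dust (Theorem~\ref{t4}).

Several of the tools are known. Solutions specified at complex infinity are due
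to Sibuya \cite{Sibuya}. Their relation to spectral determinants, including the
value of the determinant of the pure quartic oscillator, is due to Voros
\cite{Voros83,Voros00}. The identity $|c|^2=1+D$ in Lemma~\ref{l1} is an instance
of the functional relations of exact WKB theory \cite{Sibuya,Voros83,IMS}.
Choosing a basis of waves that suppresses spurious reflection is the idea of the
superadiabatic method \cite{Berry,BJT}, where it is achieved asymptotically.
Determinants have been studied through the Ermakov--Pinney equation in
\cite{KC} and through the diagonal Green function in \cite{KV}. Our contribution
is the uniqueness theorem, the resulting identification of $T/R$, the optimal
bounds and the dust formula.

Sec.~2 describes the model, and Sec.~3 introduces two exact solutions.
In Sec.~4 the incident wave is defined and shown to be unique. Sec.~5 gives the
exact coefficients and compares them with the semiclassical ones and with
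Ref.~\cite{May}. Dust is treated in Sec.~6. The longer proofs are in the
Appendices.

\section{The FRW model with radiation and its barrier action}

We use the units and the factor ordering of Ref.~\cite{May}.
The Wheeler--DeWitt equation is
\begin{equation}\label{wdw}
 -\varphi''+V(a)\,\varphi=E\,\varphi,\qquad V(a)=Aa^2-Ba^4-\mu a .
\end{equation}
For the closed Universe $A=36$, $B=12\Lambda$, $E=12\rho_{\rm rad}$ and
$\mu=12\rho_{\rm dust}$. We allow any $A\ge0$, $B>0$, $E\ge0$ and $\mu\ge0$.
The model with radiation alone is $\mu=0$. Its barrier has height
$E_b=A^2/4B$ and turning points $a_1\le a_2$.

Put
\begin{equation}\label{K}
 U(y)=E+Ay^2+By^4,\quad S_0(y)=\frac{\sqrt B}{3}y^3+\frac{A}{2\sqrt B}\,y,\quad
 K(E)=\int_0^\infty\bigl(S_0'-\sqrt U\bigr)\,dy .
\end{equation}
For $\mu=0$ and $E\le E_b$ this $K$ is the usual action,
\begin{equation}\label{action}
 K=\int_{a_1}^{a_2}\sqrt{V-E}\;da .
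\end{equation}
Indeed, both sides vanish at $E=E_b$, where $\sqrt U=S_0'$. For $0<E<E_b$ we have
$U=B(y^2+a_1^2)(y^2+a_2^2)$ and $V-E=B(a^2-a_1^2)(a_2^2-a^2)$. The substitutions
$y=a_2\cot\vartheta$ and $a^2=a_2^2\cos^2\vartheta+a_1^2\sin^2\vartheta$ turn the
$E$-derivatives of the two sides into the same integral.

Thus (\ref{K}) continues the action above the barrier. One has
$K(0)=A^{3/2}/3B$. Since $K'(E)=-\frac12\int_0^\infty U^{-1/2}dy$, the ratio
$K/E^{3/4}$ tends to a negative constant as $E\to\infty$.

\section{Wave function: two exact partial solutions}

We write $W[f,g]=fg'-f'g$ for the Wronskian,
$j[\varphi]=\im(\bar\varphi\varphi')$ for the flux on the real axis, and
$\bar f(a)=\overline{f(\bar a)}$ for complex $a$. Let
\[
 S(a)=\frac{\sqrt B}{3}a^3-\frac{A}{2\sqrt B}\,a+\beta\log a,\qquad
 \beta=\frac{\mu}{2\sqrt B}.
\]
We use Sibuya's theorem (\cite{Sibuya}, Theorem 6.1) in the following form.
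Eq.~(\ref{wdw}) has unique solutions $\fo$ and $\fin$, entire in $a$ and in
$(E,A,\mu)$, such that as $a\to\infty$
\begin{align}
 \fo&\sim B^{-1/4}a^{-1}e^{iS},& \fo'&\sim iB^{1/4}a\,e^{iS},&
 &-\tfrac{\pi}{3}<\arg a<\tfrac{2\pi}{3},\label{out}\\
 \fin&\sim B^{-1/4}a^{-1}e^{-iS},& \fin'&\sim -iB^{1/4}a\,e^{-iS},&
 &\phantom{-}0<\arg a<\pi.\label{inc}
\end{align}
These relations are uniform in closed subsectors and for $(E,A,\mu)$ in compact
subsets of $\mathbb C^3$.

For real parameters $j[\fo]=1$ and $W[\fo,\fob]=-2i$. Any solution can be written
as $\varphi=c_+\fo+c_-\fob$, and then for real $a\to\infty$
\[
 \sqrt B\,a^2|\varphi|^2=|c_+|^2+|c_-|^2+2\re\bigl(c_+\bar c_-e^{2iS}\bigr)+o(1).
\]
Among solutions with positive flux, only the multiples of $\fo$ have a modulus
that does not oscillate. We therefore take $\fo$ as the transmitted wave. This is
the usual tunneling condition. It follows the idea of Ref.~\cite{May} that a wave
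should have a slowly varying modulus, but applies it at large $a$. (The opposite
sign convention for the flux conjugates all solutions and leaves $T$ and $R$
unchanged.)

The solution $\fin$ decays along the positive imaginary axis. Define $u$ by
$\fin(iy)=-ie^{\pi\beta/2}u(y)$. Then
\begin{equation}\label{u}
 u''=(U+i\mu y)\,u,\qquad u\sim L:=B^{-1/4}y^{-1-i\beta}e^{-S_0},\qquad
 u'\sim-\sqrt B\,y^2L
\end{equation}
as $y\to+\infty$. The function $\fo(iy)$ is a second solution of this equation,
and it grows like $y^{-1}e^{S_0}$.

\begin{lem}\label{l1}
Let $D=j[\fin]$. Then $\fin=c\,\fo+\fob$ with $|c|^2=1+D$, and
\begin{equation}\label{D}
 D=-e^{\pi\beta}\re\bigl(\bar u(0)u'(0)\bigr)\ \ge\ e^{\pi\beta-2K}>0 .
\end{equation}
\end{lem}

\emph{Proof.} On the ray $\arg a=\pi/6$ both (\ref{out}) and (\ref{inc}) hold,
so $W[\fo,\fin]=-2i=W[\fo,\fob]$. Hence $\fin-\fob$ is a multiple of $\fo$, and
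$D=|c|^2-1$. Evaluating the flux at $a=0$ gives the equality in (\ref{D}).
The function $J=-\re(\bar uu')$ satisfies
\[
 J'=-|u'|^2-U|u|^2\le-2\sqrt U\,J,\qquad J\sim e^{-2S_0}.
\]
So $J(y)\exp\bigl(2\int_0^y\sqrt U\bigr)$ is nonincreasing and tends to
$e^{-2K}$. \hfill$\square$

\section{A unique definition of the incident and reflected waves}

\subsection{The extent of the ambiguity}

\begin{dfn}
A \emph{splitting} assigns a solution $\phi$ of (\ref{wdw}) with $j[\phi]>0$ to
every energy in an interval $(E_1,\infty)$. In the expansion
$\fo=I\phi+I'\bar\phi$ the first term is the incident wave and the second is the
reflected wave. The coefficients are $T_\phi=1/j[I\phi]$ and $R_\phi=|I'/I|^2$.
\end{dfn}

We have $j[I\phi+I'\bar\phi]=(|I|^2-|I'|^2)\,j[\phi]$, so the mixed flux of
Ref.~\cite{May} vanishes identically. If $\phi=c_+\fo+c_-\fob$, then
$j[\phi]=|c_+|^2-|c_-|^2$ and $j[\phi]\,\fo=\bar c_+\phi-c_-\bar\phi$. Therefore
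\begin{equation}\label{TR}
 R_\phi=\frac{|c_-|^2}{|c_+|^2},\qquad T_\phi=\frac{j[\phi]}{|c_+|^2}=1-R_\phi .
\end{equation}
At a given energy, every value of $T_\phi$ in $(0,1]$ occurs for some $\phi$, and
$T+R=1$ holds for all of them. No condition on the fluxes at a single energy can
select the incident wave.

\subsection{Regular and transparent splittings}

The missing information comes from the dependence on the energy.

\begin{dfn}\label{d2}
A splitting is \emph{regular} if $\phi(0;E)$ and $\phi'(0;E)$ are analytic on
$(E_1,\infty)$ and, for each $\theta<\pi$, continue holomorphically to a region
$|\arg E|\le\theta$, $|E|\ge E_\theta$, where they are bounded by
$\exp(C_\theta|E|^{1/2})$.

A splitting is \emph{transparent} if there is $p>1/2$ such that
$R_\phi(E)\le\exp(-E^{p})$ for all large $E$.
\end{dfn}

The point $a=0$ has no special role here. Moving Cauchy data over a fixed
distance preserves analyticity and, by Gronwall's inequality, costs at most a
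factor $\exp(O(|E|^{1/2}))$. Regularity is a weak requirement. It holds for plane
waves matched at any fixed point $a_0$, where $\phi'/\phi=i\sqrt{E-V(a_0)}$, and
for WKB waves of any finite order matched there.

The motivation for transparency is as follows. A kink in a potential reflects
like a power of $E$. A smooth feature of fixed width $\ell$ reflects like
$\exp(-{\rm const}\cdot\ell\sqrt E)$. The polynomial $V$ has no such features,
and its complex turning points move to infinity as $E$ grows. Reflection of
either size would be produced by the splitting itself.

\begin{thm}\label{t1}
The splitting $\phi=\fin/\fin(0)$, $E>0$, is regular and transparent. Every other
regular and transparent splitting is proportional to it at each energy where both
are defined.

The threshold $p=1/2$ is sharp: for each $\ell>0$ there is a regular splitting
with $R_\phi=O(e^{-\ell\sqrt E})$ that is not proportional to $\fin$.
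\end{thm}

The proof is in Appendix~A. From now on $T$ and $R$ refer to this splitting,
extended to $E=0$ by continuity. The incident wave is the solution that decays as
$a\to+i\infty$, and the reflected wave is the one that decays as $a\to-i\infty$.
Lemma~\ref{l1} and (\ref{TR}) give
\begin{equation}\label{main}
 T=\frac{D}{1+D},\qquad R=\frac{1}{1+D}.
\end{equation}

\section{Penetrability and reflection in the exact approach}

In this section $\mu=0$. We measure the departure from the semiclassical result by
\[
 \Delta=\log D+2K,\qquad\text{so that}\qquad T=\frac1{1+e^{2K-\Delta}} .
\]
Kemble's formula corresponds to $\Delta=0$.

\subsection{A variational principle}

Now $u$ is real, and $J=-uu'$ is decreasing and positive on the whole real line.
Hence $u>0$. Put $v(y)=u(-y)$. Then $W[u,v]=2D$. Expanding $v$ in $u$ and the
growing solution $\fo(iy)$ gives
\[
 v\sim DB^{-1/4}y^{-1}e^{S_0},\qquad v'\sim DB^{1/4}y\,e^{S_0}\qquad(y\to+\infty).
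\]
The even function $\rho=(uv/D)^{1/2}$ therefore satisfies
\begin{equation}\label{erm}
 \Bigl(\log\frac vu\Bigr)'=\frac2{\rho^2},\qquad \rho''=U\rho-\rho^{-3},\qquad
 \rho\sim\frac{B^{-1/4}}{y},\qquad \rho\rho'\to0 .
\end{equation}
The second equation follows from $u'/u=\rho'/\rho-\rho^{-2}$ and $u''=Uu$.

\begin{lem}\label{l2}
Among positive $C^1$ functions $\sigma$ on $[0,\infty)$ with $y\sigma(y)$ bounded,
\begin{equation}\label{var}
 \Delta=\min_\sigma F[\sigma],\qquad
 F[\sigma]=\int_0^\infty\Bigl[\sigma'^2+\bigl(\sqrt U\,\sigma-\sigma^{-1}\bigr)^2\Bigr]dy,
\end{equation}
and the minimum is attained at $\sigma=\rho$. In particular $\Delta>0$.
\end{lem}

\emph{Proof.} Write $\sigma=\rho h$, so that $h$ is bounded. By (\ref{erm}) the
integrand equals
\[
 (\rho\rho'h^2)'+\bigl(2\rho^{-2}-2\sqrt U\bigr)+\rho^2h'^2+\rho^{-2}(h-h^{-1})^2 .
\]
The first term integrates to zero. The second integrates to $\log D+2K$, because
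$\int_0^Y2\rho^{-2}dy=\log(v/u)(Y)=\log D+2S_0(Y)+o(1)$. The last two terms are
nonnegative and vanish for $h=1$. Finally $F[\rho]>0$, since $\rho$ is not
constant. \hfill$\square$

\medskip
For $E>0$ let $\rho_c=U^{-1/4}$ be the WKB amplitude. Then
\begin{equation}\label{two}
 \Delta_1-\Delta_2\le\Delta\le\Delta_1,\qquad
 \Delta_1=\int_0^\infty\rho_c'^{\,2}\,dy,\qquad
 \Delta_2=\int_0^\infty\rho_c^4\,\rho_c''^{\,2}\,dy .
\end{equation}
The upper bound is $F[\rho_c]$. For the lower bound put $\rho=\rho_cf$. Use
$\rho'^2\ge\rho_c'^{\,2}+2\rho_c'(\rho-\rho_c)'$ and $|f-f^{-1}|\ge|f-1|$, and
integrate by parts using $\rho_c'(0)=0$:
\[
 F[\rho]\ge\Delta_1+\int_0^\infty\bigl[\rho_c^{-2}(f-1)^2-2\rho_c\rho_c''(f-1)\bigr]dy
 \ge\Delta_1-\Delta_2 .
\]

Another integration by parts gives
$\Delta_1=\frac1{24}\int_0^\infty(2A+12By^2)\,U^{-3/2}dy$. Use $U\ge E+Ay^2$ in
the first term and $U\ge E+By^4$ in the second. Since
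$\int_0^\infty t^2(1+t^4)^{-3/2}dt=\Gamma(\frac34)^2/(2\sqrt\pi)<\frac12$, we obtain
\begin{equation}\label{simple}
 0<\Delta\le\frac{\sqrt A}{12E}+\frac{B^{1/4}}{4E^{3/4}} .
\end{equation}

\subsection{The exact formula}

Let $0<\epsilon_0<\epsilon_1<\dots$ be the eigenvalues of the anharmonic oscillator
\[
 H=-\frac{d^2}{dy^2}+Ay^2+By^4\qquad\text{on }L^2(\mathbb R).
\]
Its quantum and classical partition functions are
\[
 Z(t)=\sum_ne^{-t\epsilon_n},\qquad
 Z_{\rm cl}(t)=\frac1{\sqrt{\pi t}}\int_0^\infty e^{-t(Ay^2+By^4)}dy .
\]
The Golden--Thompson--Symanzik inequality (\cite{Simon}, Sec.~9) states that
$Z(t)\le Z_{\rm cl}(t)$ for all $t>0$.

\begin{thm}\label{t2}
For all $A\ge0$, $B>0$ and $E\ge0$,
\begin{equation}\label{det}
 \frac TR=\det(H+E)=\det H\,\prod_{n\ge0}\Bigl(1+\frac E{\epsilon_n}\Bigr),
\end{equation}
where the determinant is zeta-regularized. Equivalently,
\begin{equation}\label{heat}
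 \Delta(E)=\int_0^\infty e^{-tE}\,\bigl(Z_{\rm cl}(t)-Z(t)\bigr)\frac{dt}t .
\end{equation}
Consequently $T$ is strictly increasing in $E$, while $\Delta$ is strictly
decreasing and completely monotone in $E$.
\end{thm}

\emph{Proof.} By (\ref{main}), $T/R=D$. Use the minimizer $\rho$ at energy $E$ as
a trial function at energy $E'$. This gives
\[
 \log D(E')\le\log D(E)+(E'-E)\int_0^\infty\rho^2dy .
\]
Since $D$ is smooth, $\partial_E\log D=\int_0^\infty\rho^2dy$. The even function
$\rho^2/2=uv/W[u,v]$ is the diagonal of the kernel of $(H+E)^{-1}$. Hence
\[
 \partial_E\log D=\sum_n\frac1{E+\epsilon_n}=\int_0^\infty e^{-tE}Z\,dt ,
\]
which gives the product in (\ref{det}) with the prefactor $D(0)$. Also
$-2K'=\int_0^\infty U^{-1/2}dy=\int_0^\infty e^{-tE}Z_{\rm cl}\,dt$. Subtract, and
integrate from $E$ to $\infty$, where $\Delta$ vanishes by (\ref{simple}). This
gives (\ref{heat}). The integrand is nonnegative and not identically zero, which
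proves the statements about $\Delta$.

It remains to check that $D$ is the zeta-regularized determinant, as found by
Voros \cite{Voros00}. For $E>0$ and $\re s>3/4$,
\[
 \zeta(s):=\sum_n(E+\epsilon_n)^{-s}=\frac1{\Gamma(s)}\biggl[
 \frac{\Gamma(s-\frac12)}{\sqrt\pi}\int_0^\infty U^{\frac12-s}dy
 -\int_0^\infty t^{s-1}e^{-tE}(Z_{\rm cl}-Z)\,dt\biggr].
\]
Subtracting the two leading powers of $y$ at infinity continues the first
integral to $s=0$, where it equals $-K$. By (\ref{heat}) and (\ref{simple}),
\[
 \int_0^\tau(Z_{\rm cl}-Z)\frac{dt}t\le e\,\Delta(1/\tau)=O(\tau^{3/4})
 \qquad(\tau\to0).
\]
So the second integral is analytic for $\re s>-3/4$, and equals $\Delta$ at $s=0$.
Thus $-\zeta'(0)=-2K+\Delta=\log D$. The case $E=0$ follows by continuity.
\hfill$\square$

\subsection{The exact coefficients versus the semiclassical ones}

\begin{thm}\label{t3}
For all $A\ge0$, $B>0$ and $E\ge0$,
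\begin{equation}\label{sharp}
 e^{-2K}<\frac TR\le2\,e^{-2K},\qquad\text{that is,}\qquad
 \frac1{1+e^{2K}}<T\le\frac1{1+\frac12e^{2K}} .
\end{equation}
Equality holds only for $A=E=0$. Neither of the constants $1$ and $2$ can be
improved, even among closed models below the top of the barrier. At $E=0$ the
factor $e^{\Delta}$ is a strictly decreasing function of $A^{3/2}/B$ and always
exceeds $\sqrt2$.
\end{thm}

\emph{Proof.} The lower bound is Lemma~\ref{l2}. By Theorem~\ref{t2},
$\Delta(E)<\Delta(0)$ for $E>0$. Appendix~B proves the last statement of the
theorem, and shows that $\Delta(0)$ is continuous in $A$ and equals $\log2$ at
$A=0$. This gives the upper bound. For $A=36$ the constant $2$ is approached at
$E=0$ as $B\to\infty$. By (\ref{simple}), the constant $1$ is approached at
$E=E_b/2$ as $B\to0$. \hfill$\square$

\medskip
So Kemble's formula always underestimates the penetrability, and never by more
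than a factor of two, however small the action is.

Let us apply these results to the barrier of Ref.~\cite{May}, for which $A=36$,
$B=0.12$ and $E_b=2700$. The numbers below are values of closed-form expressions.

\begin{itemize}
\item At $E=1000$, eq.~(\ref{simple}) gives $\Delta<1.33\times10^{-3}$. So $T$
differs from $e^{-2K}$ by less than $0.14\%$. Table~1 of Ref.~\cite{May} gives
$5.13\,e^{-2K}$.

\item At $E=E_b$ we have $K=0$ and $U=B(y^2+A/2B)^2$, so the integrals in
(\ref{two}) are elementary:
\[
 \Delta_1=\frac{\pi}{16N},\qquad \Delta_2=\frac{175\,\pi}{2048\,N^3},\qquad
 N=\frac{A^{3/2}}{2\sqrt2\,B}=450\sqrt2 .
\]
Thus $\Delta_1=3.085335\ldots\times10^{-4}$ and $\Delta_2<1.1\times10^{-9}$, and
\[
 T(2700)=0.500077133\ldots,\qquad R(2700)=0.499922866\ldots
\]

\item By monotonicity, $T<0.50008$ at every energy below the top. Table~2 of
Ref.~\cite{May} gives $0.998$ at $E=2698$ and $0.983$ at $E=2699$.
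\end{itemize}

These differences do not imply arithmetical errors in Ref.~\cite{May}. Its
numbers refer to other waves, and by (\ref{TR}) the identity $T+R=1$, used there
to estimate accuracy, does not test the choice of the incident wave.

\subsection{Comparison with plane waves at $a=0$}

If $V$ is continued by zero to $a<0$, one obtains an ordinary scattering problem
with a plane incident wave of wave number $k=\sqrt E$. Let $T_0$ be its
transmission coefficient.

Our incident wave has $\phi(0)=1$ and $\phi'(0)=i\kappa$, where
\[
 \kappa=-\frac{u'(0)}{u(0)}=\min_{f(0)=1}\int_0^\infty(f'^2+Uf^2)\,dy .
\]
The inequality $U\ge E$ and the trial function $e^{-ky}$ give
\[
 1\le\frac\kappa k\le1+\frac{A}{4E^2}+\frac{3B}{4E^3}.
\]
The wave function is proportional to $\phi+r\bar\phi$ with $|r|^2=R<1$. Matching
it to plane waves at $a=0$ yields
\begin{equation}\label{plane}
 T_0=\frac{4k\kappa\,T}{|(\kappa+k)-(\kappa-k)\,r|^2},\qquad\text{hence}\qquad
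 \frac k\kappa\le\frac{T_0}T\le\frac\kappa k .
\end{equation}
So $T_0$ differs from $T$ only through the extra reflection
$(\kappa-k)/(\kappa+k)$ at the artificial joint. For the barrier above at
$E=1000$, the relative difference is less than $10^{-5}$. The factor $5.13$ is
therefore absent from the ordinary scattering definition as well.

\section{The penetrability in the FRW model with dust}

The generalized Chaplygin gas of Ref.~\cite{May} reduces at $\alpha=0$ to dust and
a cosmological constant, that is, to eq.~(\ref{wdw}) with $\mu>0$.
Theorem~\ref{t1} and eq.~(\ref{main}) already cover this case, and the dependence
on $\mu$ can be found exactly. Let $m_1\le m_2\le\dots$ be the positive numbers
$m$ for which $(H+E)\psi=m\,y\,\psi$ has a square-integrable solution.

\begin{thm}\label{t4}
For all $A\ge0$, $B>0$, $E\ge0$ and $\mu\ge0$,
\begin{equation}\label{dust}
 \frac TR=\exp\Bigl(\frac{\pi\mu}{2\sqrt B}\Bigr)\,\det(H+E)\,
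 \prod_{n\ge1}\Bigl(1+\frac{\mu^2}{m_n^2}\Bigr),
\end{equation}
and the product converges. In particular, $T$ is strictly increasing in the
amount of dust.
\end{thm}

The proof is in Appendix~C. In terms of the densities, dust multiplies $T/R$ by
at least $\exp\bigl(\pi\sqrt{3/\Lambda}\;\rho_{\rm dust}\bigr)$ at every energy
of radiation.

\section{Conclusions and perspectives}

For the closed FRW model with radiation and $\Lambda>0$ we have shown the
following.
\begin{enumerate}
\item Regularity in the energy and the absence of spurious reflection at high
energy determine the incident and reflected waves uniquely.
\item The resulting coefficients are $T=D/(1+D)$ and $R=1/(1+D)$ with
$D=\det(H+E)$. The penetrability increases strictly with $E$ and has no
resonances.
\item The ratio $T/R$ lies between $e^{-2K}$ and $2e^{-2K}$ for all parameters,
and these constants are optimal. Eq.~(\ref{two}) gives explicit error bars.
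\item Dust enters through the exact factor in (\ref{dust}).
\end{enumerate}

The scope of these results should be kept in mind. In a finite internal region
some requirement has to be imposed on the waves, and ours is Definition~\ref{d2}.
The coefficient $T$ describes one encounter with the barrier. The escape
probability of a packet also depends on its initial state and on the condition at
$a=0$. We have not treated other factor orderings, or Chaplygin gas with
$\alpha>0$. In those cases the potential has singularities at finite $a$, and it
remains open whether a regular and transparent splitting exists.

\appendix

\section{Existence and uniqueness of the splitting}

\subsection{Existence}

Let $\phi=\fin/\fin(0)$. Then $\phi(0)=1$ and $\phi'(0)=i\kappa$ with
$\kappa=-u'(0)/u(0)$. For $E\ge0$, Lemma~\ref{l1} shows that $u(0)\ne0$ and
$j[\phi]>0$, so $\kappa$ is analytic there. It also gives
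$R=1/(1+D)\le e^{2K}$. Hence $\phi$ is transparent, with any $p<3/4$.

To prove regularity, let $E=|E|e^{i\vartheta}$ with $|\vartheta|\le\theta<\pi$,
and put $\gamma=\cos(\theta/2)>0$. Integration by parts in (\ref{u}) gives
\[
 -\bar u(0)u'(0)=\int_0^\infty\bigl[|u'|^2+(E+Ay^2+By^4+i\mu y)|u|^2\bigr]dy .
\]
Multiply by $e^{-i\vartheta/2}$ and take the real part. For large $|E|$ we have
$\mu y\le\gamma(By^4+|E|/2)$ for all $y\ge0$, so
\[
 |u(0)u'(0)|\ge\frac\gamma2\,\|u\|^2,\qquad
 \|u\|^2:=\int_0^\infty\bigl(|u'|^2+|E||u|^2\bigr)dy .
\]
In particular $u(0)\neq0$, and $\kappa$ is holomorphic in this region.

Next, multiply (\ref{u}) by $1-y$ and integrate over $[0,1]$:
\[
 -u'(0)=\int_0^1\bigl[(U+i\mu y)(1-y)\,u-u'\bigr]dy .
\]
Thus $|u'(0)|\le C|E|^{1/2}\|u\|$. Combining the two estimates gives
$|\kappa|\le2C^2|E|/\gamma$. So $\phi$ is regular.

\subsection{Uniqueness}

Let $\phi_1$ and $\phi_2$ be regular and transparent, with a common exponent
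$p\in(\frac12,1)$. Put $w(E)=W[\phi_1,\phi_2]$. For large real $E$ both
penetrabilities exceed $1/2$, and both fluxes are at most $\exp(C\sqrt E)$.
Expanding $\phi_1$ and $\phi_2$ in $\fo$ and $\fob$, and using (\ref{TR}), we get
\[
 |w(E)|\le4\sqrt{j[\phi_1]\,j[\phi_2]}\,
 \Bigl(\sqrt{R_{\phi_1}}+\sqrt{R_{\phi_2}}\Bigr)=O\bigl(e^{-E^p/3}\bigr).
\]

Choose $q\in(\frac12,p)$ and $\theta\in(\frac{\pi}{2q},\pi)$. For large $E_*$ the
function
\[
 g(z)=w(E_*+z)\exp(z^q)
\]
is holomorphic in $|\arg z|<\theta$, continuous up to the boundary, and
$O(\exp(2|z|^q))$. It is bounded on the positive axis because $q<p$. It is bounded
on the rays $\arg z=\pm\theta$ because $\cos q\theta<0$ and $q>1/2$. The positive
axis divides the sector into two parts of opening $\theta<\pi/q$. The
Phragm\'en--Lindel\"of theorem, applied to each part, shows that $|g|\le M$
throughout for some $M$.

For $n>0$ consider $g_n(z)=g(z)\exp(nz^q)$ in the sector $|\arg z|\le\pi/2q$. On
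the boundary $|g_n|\le M$, and on the positive axis $g_n$ is bounded. The same
theorem, applied to the two halves, shows that $g_n$ is bounded. Applied to the
whole sector, it then gives $|g_n|\le M$. Letting $n\to\infty$ we find that $g=0$
on the positive axis. By analyticity, $w=0$ on the whole common interval of
energies. So $\phi_1$ and $\phi_2$ are proportional.

\subsection{Sharpness of the threshold}

Let $\phi$ be the splitting of Sec.~A.1 and put $\eta=\frac12e^{-\ell\sqrt E}$.
The solution $\phi+\eta\bar\phi$ has flux $(1-\eta^2)j[\phi]>0$ and is not
proportional to $\phi$. It is regular, because $\re\sqrt E\ge0$ and $\bar\phi$
continues by Schwarz reflection in $E$. Its coefficients in the basis
$\fo,\fob$ are $c_++\eta\bar c_-$ and $c_-+\eta\bar c_+$. By (\ref{TR}) its
reflection coefficient is at most $4(\sqrt R+\eta)^2=O(e^{-2\ell\sqrt E})$.
\hfill$\square$

\section{The quantum correction at zero energy of radiation}

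Here $E=\mu=0$ and $U=Ay^2+By^4$. The substitution
$\sigma(y)\to\lambda^{-1/2}\sigma(\lambda y)$ in (\ref{var}) shows that $\Delta$
is invariant under $(A,B)\to(\lambda^4A,\lambda^6B)$. So it depends only on
$A^{3/2}/B$. At fixed $B$, the function $\Delta=\log D+2A^{3/2}/3B$ is continuous
for $A\ge0$ and differentiable for $A>0$.

\subsection{Monotonicity}

Let $A>0$, $\rho_c=U^{-1/4}$ and $\delta=\rho^2-\rho_c^2$. By (\ref{erm}),
$\rho''=\rho^{-3}(U\rho^4-1)$ has the sign of $\delta$. The function $\rho_c$ is
convex on $(0,\infty)$, since
\[
 \rho_c''=\tfrac1{16}U^{-9/4}\bigl(12A^2y^2+24ABy^4+32B^2y^6\bigr).
\]
So $\rho-\rho_c$ is concave wherever it is negative. It tends to $-\infty$ at
$y=0$ and to $0$ at infinity. A concave function cannot be negative between two
zeros, or on a half-line on which it tends to zero at infinity. Hence there is
$y_*\in(0,\infty)$ such that
\begin{equation}\label{sign}
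 \delta<0\ \text{ on }(0,y_*),\qquad \delta\ge0\ \text{ on }[y_*,\infty).
\end{equation}

We now compute $\partial_A\Delta$ in two ways. Write $F[\rho]=I_1+I_2$, where
$I_1=\int\rho'^2$ and $I_2=\int(\sqrt U\rho-\rho^{-1})^2$. All integrals are over
$(0,\infty)$.

First, use the trial function $\lambda\rho(\lambda y)$ for the coupling
$A/\lambda^2$. This gives
\[
 \Delta(A/\lambda^2)\le\lambda^3I_1+\lambda^{-3}I_2,
\]
with equality at $\lambda=1$. Hence $-2A\,\partial_A\Delta=3(I_1-I_2)$.
By (\ref{erm}), $I_1=-\int\rho\rho''=\int(\rho^{-2}-U\rho^2)$, so that
$I_1-I_2=-2\int U\delta$. Therefore
\begin{equation}\label{b1}
 A\,\partial_A\Delta=3\int U\delta\,dy .
\end{equation}
This integral converges absolutely by (\ref{sign}), and so does $\int y^2\delta$.

Second, use $\rho$ itself as a trial function for a nearby coupling $\tilde A$,
with potential $\tilde U$:
\[
 \Delta(\tilde A)-\Delta(A)\le(\tilde A-A)\int y^2\delta\,dy
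 +\int\frac{(\sqrt{\tilde U}-\sqrt U)^2}{\sqrt U}\,dy .
\]
The last term is at most $(\tilde A-A)^2\int y^4U^{-3/2}dy$, and this integral is
finite. Therefore
\begin{equation}\label{b2}
 \partial_A\Delta=\int y^2\delta\,dy .
\end{equation}

Subtract $3(A+By_*^2)$ times (\ref{b2}) from (\ref{b1}). By (\ref{sign}),
\[
 -(2A+3By_*^2)\,\partial_A\Delta=3B\int y^2(y^2-y_*^2)\,\delta\,dy>0 .
\]
So $\Delta$ is strictly decreasing in $A$.

\subsection{The two ends of the range}

For $A=0$ we may take $B=1$. Then $u=\sqrt{2y/3\pi}\;\mathcal K_{1/6}(y^3/3)$,
where $\mathcal K$ is the Macdonald function. Its expansion at $y=0$ gives
\[
 D=-u(0)u'(0)=-\frac{\Gamma(\frac16)\Gamma(-\frac16)}{6\pi}=2 .
\]
Since $K=0$ here, $\Delta=\log2$.

For $A=1$ and $B\to0$ we have $Z_{\rm cl}\to1/(2t)$, while $Z\le1/(2\sinh t)$ by
comparison with the harmonic oscillator. Fatou's lemma in (\ref{heat}) gives
\[
 \liminf_{B\to0}\Delta\ge\frac12\int_0^\infty
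 \Bigl(\frac1t-\frac1{\sinh t}\Bigr)\frac{dt}t=\frac12\log2 .
\]
By strict monotonicity, $e^\Delta>\sqrt2$ for all $A$ and $B$. \hfill$\square$

\section{Dependence on the density of dust}

Let $u_\mu$ be the solution (\ref{u}). Put $u=u_\mu$, $v(y)=u_{-\mu}(-y)$ and
$w(\mu)=W[u,v]$. Both $u$ and $v$ solve the equation in (\ref{u}). For real $\mu$
we have $u_{-\mu}=\bar u_\mu$, so (\ref{D}) reads $D=\frac12e^{\pi\beta}w(\mu)$.
In particular $w>0$ for $\mu\ge0$.

Let a dot denote $\partial_\mu$. The equation gives $W[\dot u,v]'=-iyuv$ and
$W[u,\dot v]'=iyuv$. Hence, for every $Y>0$,
\[
 \dot w=W[\dot u,v](Y)+W[u,\dot v](-Y)+\int_{-Y}^Yiy\,uv\,dy .
\]
The relative errors in (\ref{u}) are holomorphic in $\mu$ and tend to zero locally
uniformly. By Cauchy's estimate, so do their $\mu$-derivatives. Thus, as
$y\to+\infty$,
\[
 \dot u=-\frac{i\log y}{2\sqrt B}\,u+o(|L|),\qquad
 \dot u'=-\frac{i\log y}{2\sqrt B}\,u'+o(y^2|L|).
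\]
Every solution satisfies $v=O(y^{-1}e^{S_0})$ and $v'=O(y\,e^{S_0})$ there. So the
first boundary term is $-i w\log Y/(2\sqrt B)+o(1)$. In the same way the second is
$+i w\log Y/(2\sqrt B)+o(1)$, and the two cancel. The ratio $uv/w$ is the diagonal
of the kernel of $G_\mu=(H+E+i\mu y)^{-1}$. Therefore
\begin{equation}\label{c1}
 \frac{\dot w}w=\lim_{Y\to\infty}\int_{-Y}^Yiy\,G_\mu(y,y)\,dy .
\end{equation}

The operator $G_0^{1/2}$ is Hilbert--Schmidt, since
$\sum(E+\epsilon_n)^{-1}<\infty$. The operator $yG_0^{1/2}$ is bounded, since
$y^2\le C(H+E)$. So $X=G_0^{1/2}yG_0^{1/2}$ is self-adjoint and Hilbert--Schmidt,
and
\[
 G_\mu=G_0^{1/2}(1+i\mu X)^{-1}G_0^{1/2}.
\]
It follows that $yG_0$ and $yG_\mu$ are Hilbert--Schmidt. The reflection $y\to-y$
sends $X$ to $-X$, so the nonzero eigenvalues of $X$ are $\pm1/m_n$, and
$\sum m_n^{-2}<\infty$.

Insert $G_\mu=G_0-i\mu\,G_0\,y\,G_\mu$ into (\ref{c1}). The first term drops out
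because $G_0(y,y)$ is even. The second is an absolutely convergent double
integral, and it gives
\[
 \frac{\dot w}w=\mu\Tr(yG_0\,yG_\mu)=\mu\Tr\bigl[X^2(1+i\mu X)^{-1}\bigr]
 =\sum_n\frac{2\mu}{m_n^2+\mu^2}.
\]
Integrating from $\mu=0$, where $w=2\det(H+E)$, we obtain (\ref{dust}).
\hfill$\square$

\end{document}
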